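\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\Dem}{\noindent{\sc Proof:\ \ }}
\newcommand{\cqd}{\hfill\rule{2mm}{2mm}\par\bigskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ord}{\operatorname{ord}}

\title{Tjurina Numbers and Values of Differentials of Plane Branches with a Prescribed Semiroot}
\author{Claude}
\date{Autonomous unpublished manuscript}

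\begin{document}
\maketitle

\begin{center} 2020 Mathematics Subject Classification: 14H20 (primary), 32S10 (secondary)\end{center}
\begin{center} Keywords: Plane branches, Semiroots, Tjurina number, Values of differentials.\end{center}

\begin{abstract}
Consider the plane branches with a given semigroup $\Gamma=\langle v_0,\ldots,v_g\rangle$ and a given $k$-semiroot $C_k$. We determine all their Tjurina numbers. These form an interval whose right endpoint is $\mu-\mu_{g-1}-(n_g-2)(\mu_{g-1}+\frac{v_0}{n_g}-1)$ for every $C_k$. The left endpoint obeys a parity law. If $\gcd(v_0,\ldots,v_k)$ is even, it is the minimal Tjurina number of the topological class. If it is odd, it exceeds that minimum by exactly the amount by which a general branch sharing an explicit jet with $C_k$ exceeds the minimum of its own class. We also find the values of differentials common to all these branches, and the values attained by at least one of them. This gives the optimal form of the results of Abreu and Hernandes on semiroots.
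\end{abstract}

\section{Introduction}

Let $C$ be a plane branch, defined by an irreducible $f\in\CC\{x,y\}$. Its topological class is encoded by the semigroup $\Gamma=\langle v_0,\ldots,v_g\rangle$, or by the characteristic exponents $\beta_0,\ldots,\beta_g$, and it fixes the Milnor number $\mu$. The set $\Lambda$ of values of differentials and the Tjurina number $\tau=\mu-\sharp(\Lambda\setminus\Gamma)$ vary inside the class, and $\Lambda$ is the basis of the analytic classification of branches \cite{HH}.

Put $e_k=\gcd(v_0,\ldots,v_k)$ and $n_k=e_{k-1}/e_k$. A $k$-semiroot of $C$ is a branch $C_k$ of multiplicity $v_0/e_k$ whose intersection number with $C$ is $v_{k+1}$. We write $\Gamma_k,\Lambda_k,\mu_k,\tau_k$ for its invariants, and $\cF(\Gamma,C_k)$ for the family of branches with semigroup $\Gamma$ that have $C_k$ as a $k$-semiroot.

Abreu and Hernandes \cite{AH} asked how the analytic invariants of $C$ and $C_k$ are related. Their main theorem (Theorem 4.8 there) exhibits a subset of $\Lambda\setminus\Gamma$ common to all members of $\cF(\Gamma,C_k)$. From it they derive
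\begin{equation}\label{AHbound}
\tau\leq\mu-\mu_k-e_{k+1}(n_{k+1}-2)\tau_k\qquad\mbox{and}\qquad \tau\leq\mu-\frac{3n_g-2}{4}\,\mu_{g-1}.
\end{equation}
They also prove that $\tau=\mu-\mu_{g-1}$ when $n_g=2$, extending a result of Luengo and Pfister \cite{LP}. Recently Abreu \cite{Ab} studied how the elements of $\Lambda_k\setminus\Gamma_k$ propagate along a tower of semiroots, and recovered $\Lambda$ from $\Gamma$ and $\Lambda_1$ when $n_2=\cdots=n_g=2$. In the opposite direction, the least Tjurina number $\tau_{\min}(\Gamma)$ in a topological class is given by an algorithm of Peraire \cite{Pe} and by the closed formulas in \cite{ABM} and \cite{GH}. The differentials of the generic branch are constructed in \cite{FR}.

Our purpose is to replace the inclusion and the inequalities of \cite{AH} by exact statements, for every $\Gamma$, every $k$ and every $C_k$. We show in Theorem \ref{mainB} that the Tjurina numbers of the members of $\cF(\Gamma,C_k)$ are precisely the integers $\tau$ with
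\begin{equation}\label{range}
\tau_{\min}(\Gamma)+\varepsilon\ \leq\ \tau\ \leq\ \mu-\mu_{g-1}-(n_g-2)\Big(\mu_{g-1}+\frac{v_0}{n_g}-1\Big),
\end{equation}
where
$$\varepsilon=0\ \ \mbox{if $e_k$ is even},\qquad\qquad \varepsilon=\tau_k^*-\tau_{\min}(\Gamma_k)\ \ \mbox{if $e_k$ is odd}.$$
Here $\tau_k^*$ is the least Tjurina number of a branch that has the same jet as $C_k$ of an explicit order, close to $\beta_{k+1}/e_k$ (Definition \ref{star}). We give a combinatorial formula for it.

Thus, although $\tau_k$ appears in (\ref{AHbound}), the best upper bound for $\tau$ does not depend on the semiroot. The analytic type of $C_k$ restricts $\tau$ only from below, and only if $e_k$ is odd.

In Theorem \ref{mainA} we compute the intersection and the union of the sets $\Lambda$ over $\cF(\Gamma,C_k)$. For $k=g-1$ it shows that the subset found in \cite{AH} cannot be enlarged. For smaller $k$ it supplies the missing values. The case $k=0$ gives the values of differentials shared by a whole topological class.

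Section 2 fixes the notation. In Section 3 we filter $\Lambda$ by comparing the value of a form with the value of its coefficient of $dy$, an idea that goes back to Delorme \cite{De}, and we describe how each Puiseux coefficient acts on the filtration. Section 4 compares a branch with its last semiroot and contains the main results. In Section 5 we show that $\tau_k^*=\tau_k$ when $v_{k+1}>2e_k\mu_k$, and under this condition we list all the sequences $(\tau_1,\ldots,\tau_g)$.

\section{Branches, semiroots and jets}

We refer to \cite{He} and \cite{Za} for the classical facts in this section. Put $R=\CC\{x,y\}$ and $\NN^*=\NN\setminus\{0\}$.

All branches are transverse to $x=0$. So a branch $C$ of multiplicity $n$ has a primitive parametrization $(t^n,\varphi(t))$ with $\varphi\in t^n\CC\{t\}$, unique up to replacing $t$ by $\zeta t$ with $\zeta^n=1$. Its equation is the Weierstrass polynomial $f$ with $f(t^n,y)=\prod_{\zeta^n=1}(y-\varphi(\zeta t))$. We allow smooth branches, for which $n=1$ and $g=0$. With $n_0=1$, the characteristic exponents and the generators of $\Gamma$ satisfy
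$$v_0=\beta_0=n,\qquad v_{i+1}=n_iv_i+\beta_{i+1}-\beta_i .$$

For $h\in R$ let $\varphi^*h=h(t^n,\varphi(t))$ and $\nu(h)=\ord_t\varphi^*h$. The ring $\cO=\varphi^*R$ contains $t^\mu\CC\{t\}$ and has codimension $\mu/2$ in $\CC\{t\}$. An integer $z$ is in $\Gamma$ if and only if $\mu-1-z\notin\Gamma$. We will often use the number
\begin{equation}\label{kappa}
\kappa:=\nu(f_y)=\mu+n-1=n_gv_g-\beta_g .
\end{equation}

For a form $\omega=A\,dx+B\,dy$ with $A,B\in R$ we put
$$\varphi^*\omega=nt^n\varphi^*A+t\,\frac{d\varphi}{dt}\,\varphi^*B,\qquad \nu(\omega)=\ord_t\varphi^*\omega,\qquad b(\omega)=\nu(B).$$
The set $\Lambda$ consists of the finite values $\nu(\omega)$. It contains $\Gamma\setminus\{0\}$, its least element is $n$, and (see \cite{Be}, \cite{Zt} and Section 3 of \cite{AH})
\begin{equation}\label{tau}
\tau=\mu-\sharp(\Lambda\setminus\Gamma)=\frac{\mu}{2}+\sharp(\NN^*\setminus\Lambda).
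\end{equation}
We say that $\omega$ is \emph{reduced for $C$} if $A$ and $B$ are polynomials in $y$ of degree less than $n$. Dividing $A$ and $B$ by $f$ makes any form reduced without changing $\nu(\omega)$ or $b(\omega)$. When several branches are involved we write $\Lambda_C$, $\tau(C)$ and so on.

For $0\leq k<g$, a \emph{$k$-semiroot} of $C$ is the curve $C_k$ defined by a monic $f_k\in\CC\{x\}[y]$ of degree $n/e_k$ with $\nu(f_k)=v_{k+1}$. Equivalently (see Sections 5 and 6 of \cite{PP}), it is a branch with a parametrization $(u^{n/e_k},\psi(u))$ such that
\begin{equation}\label{semiroot}
\ord_t\big(\varphi(t)-\psi(t^{e_k})\big)=\beta_{k+1}.
\end{equation}
Its semigroup is $\Gamma_k=\langle v_0/e_k,\ldots,v_k/e_k\rangle$, and its invariant $\kappa_k$ satisfies
\begin{equation}\label{kappak}
e_k\kappa_k=n_kv_k-\beta_k=v_{k+1}-\beta_{k+1}.
\end{equation}
By (\ref{semiroot}), the family $\cF(\Gamma,C_k)$ is nonempty for every branch $C_k$ with semigroup $\Gamma_k$. With the convention $\cF(\Gamma_k,C_k)=\{C_k\}$, we also get
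\begin{equation}\label{tower}
\cF(\Gamma,C_k)=\bigcup_{C'\in\cF(\Gamma_{g-1},C_k)}\cF(\Gamma,C').
\end{equation}
For $k=0$ the family contains every analytic type with semigroup $\Gamma$.

Given an integer $r\geq\beta_g$, let $\cJ_r(C)$ be the set of branches $(t^n,\tilde\varphi(t))$ with $\ord_t(\tilde\varphi-\varphi)>r$, and let
$$\tau^{(r)}(C)=\min\{\tau(D);\ D\in\cJ_r(C)\}.$$
The members of $\cJ_r(C)$ have the same semigroup and the same semiroots as $C$.

\begin{definition}\label{star}
For $0\leq k<g$ put $r_k=\lfloor\beta_{k+1}/e_k\rfloor$ if the remainder of $\beta_{k+1}$ modulo $e_k$ is odd and greater than $e_k/2$, and $r_k=\max\{\beta_k/e_k,\lfloor\beta_{k+1}/e_k\rfloor-1\}$ otherwise. For a branch $C_k$ with semigroup $\Gamma_k$ we define $\tau_k^*=\tau^{(r_k)}(C_k)$.
\end{definition}

\section{A filtration of $\Lambda$}

For a real number $r$ we consider the sets of integers
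$$\Lambda[r]=\{\nu(\omega)<\infty;\ \nu(\omega)\leq b(\omega)+r\},\qquad N[r]=\{b(\omega)<\infty;\ \nu(\omega)>b(\omega)+r\},$$
and $G[r]=\NN^*\setminus\Lambda[r]$. They depend only on $\lfloor r\rfloor$. The sets $\Lambda[r]$ increase with $r$, and their union is $\Lambda[\infty]:=\Lambda$. The forms $A\,dx$ show that
\begin{equation}\label{gaps}
\Gamma+n\subseteq\Lambda[r],\qquad\mbox{hence}\qquad G[r]\subseteq\{1,\ldots,\kappa\}.
\end{equation}

The next statement is a filtered version of Pol's duality between values of differentials and values of logarithmic residues \cite{Po}.

\begin{proposition}\label{duality}
An integer $\lambda$ belongs to $\Lambda[r]$ if and only if $\kappa-\lambda\notin N[r]$.
\end{proposition}
\Dem Suppose that $\omega_1=A_1dx+B_1dy$ shows $\lambda\in\Lambda[r]$ and that $\omega_2=A_2dx+B_2dy$ shows $\kappa-\lambda\in N[r]$. Then $\nu(B_2\omega_1)=\kappa<\nu(B_1\omega_2)$, so the form $B_2\omega_1-B_1\omega_2=(A_1B_2-A_2B_1)dx$ has value $\kappa$. This gives $\mu-1\in\Gamma$, which is false. So the two memberships never hold together.

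Let $M\subseteq\CC\{t\}^2$ be the space of all pairs $(\varphi^*B,\varphi^*\omega)$ with $\omega=A\,dx+B\,dy$. It contains $t^{\mu+n}\CC\{t\}^2$. Its first projection has image $\cO$ and kernel $0\oplus t^n\cO$, so $M$ has codimension $\mu+n=\kappa+1$. Give the monomial $(t^i,0)$ the weight $i+\lfloor r\rfloor+\frac12$ and the monomial $(0,t^j)$ the weight $j$. The monomials of least weight of the nonzero elements of $M$ are the $(t^i,0)$ with $i\in N[r]$ and the $(0,t^j)$ with $j\in\Lambda[r]$. Therefore
$$\sharp(\NN\setminus N[r])+\sharp(\NN\setminus\Lambda[r])=\kappa+1 .$$
By the first paragraph, each $\lambda\in\{0,\ldots,\kappa\}$ satisfies $\lambda\notin\Lambda[r]$ or $\kappa-\lambda\notin N[r]$. The count forces exactly one of these to hold, and forces both sets to contain all integers greater than $\kappa$. Neither set contains a negative integer, so the statement holds for every $\lambda$. \cqd

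\begin{corollary}\label{symmetry}
For $r\in\ZZ$, the set $\Lambda[r]\setminus\Lambda[r-1]$ is stable under $\lambda\mapsto\kappa+r-\lambda$. In particular $\Lambda[r]=\Lambda$ for $r\geq\kappa$.
\end{corollary}
\Dem If $\lambda$ is in this set, then $\kappa-\lambda\in N[r-1]\setminus N[r]$. So there is a form with $b(\omega)=\kappa-\lambda$ and $\nu(\omega)=\kappa+r-\lambda$, and this value is in $\Lambda[r]$. If it were in $\Lambda[r-1]$, it would be the value of a form $\omega_1$ with $b(\omega_1)>b(\omega)$. Then $\omega-c\,\omega_1$, for a suitable $c\in\CC$, would show that $\kappa-\lambda\in N[r]$, a contradiction. The last assertion follows from (\ref{gaps}). \cqd

We now perturb the parametrization. The proof below uses Lagrange interpolation at the roots of $f$, as do the computations of Brian\c con, Maisonobe and Torrelli \cite{BMT} and those in Section 3 of \cite{AH}. We write $p\sim q$ if $p$ is the product of $q$ and a series with constant term $1$.

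\begin{lemma}\label{perturb}
Let $\tilde\varphi=\varphi+\eta$, where $\eta=ct^r+\cdots$ is a convergent Puiseux series in $t$ of rational order $r>\beta_g$. If $\omega=A\,dx+B\,dy\neq0$ is reduced for $C$, then $\tilde\varphi^*B\sim\varphi^*B$ and
$$\tilde\varphi^*\omega=\varphi^*\omega+\chi\,c\,t^r\varphi^*B+\big(\mbox{terms of order greater than }\min\{\nu(\omega),b(\omega)+r\}\big),$$
where $\chi>0$ depends only on $\Gamma$, $r$ and $b(\omega)$.
\end{lemma}
\Dem For $\zeta^n=1$ let $\varphi_\zeta(t)=\varphi(\zeta t)$, and for $\zeta\neq1$ let $m_\zeta=\ord_t(\varphi-\varphi_\zeta)\leq\beta_g$. Every $E\in\CC\{t\}[y]$ of degree less than $n$ satisfies
$$E(\tilde\varphi)=\sum_{\zeta}E(\varphi_\zeta)\,\ell_\zeta,\qquad \ell_\zeta=\prod_{\xi\neq\zeta}\frac{\tilde\varphi-\varphi_\xi}{\varphi_\zeta-\varphi_\xi}.$$
The denominator of $\ell_\zeta$ is $(\varphi^*f_y)(\zeta t)\sim\zeta^\kappa\varphi^*f_y$, and $\tilde\varphi-\varphi_\xi\sim\varphi-\varphi_\xi$ for $\xi\neq1$. So $\ell_1\sim1$, while for $\zeta\neq1$ the series $\ell_\zeta\sim\zeta^{-\kappa}\eta/(\varphi-\varphi_\zeta)$ has positive order. Taking $E=B(t^n,y)$ we get $\tilde\varphi^*B\sim\varphi^*B$. The same holds for $A$, which settles the case $B=0$.

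Assume $B\neq0$ and take $E=nt^nA(t^n,y)+t\frac{d\varphi}{dt}B(t^n,y)$. Then
$$\tilde\varphi^*\omega=E(\tilde\varphi)+t\,\frac{d\eta}{dt}\,\tilde\varphi^*B,\qquad E(\varphi_\zeta)=(\varphi^*\omega)(\zeta t)+(\varphi^*B)(\zeta t)\cdot t\,\frac{d}{dt}(\varphi-\varphi_\zeta).$$
Since $t\frac{d}{dt}(\varphi-\varphi_\zeta)\sim m_\zeta(\varphi-\varphi_\zeta)$, the stated formula holds with $\chi=r+\sum_{\zeta\neq1}\zeta^{b(\omega)-\kappa}m_\zeta$.

Put $m_1=\beta_g$. Then for every $\zeta$ the number $m_\zeta$ is the sum of $\beta_0$ and of the differences $\beta_i-\beta_{i-1}$, $1\leq i\leq g$, for which $\zeta^{e_{i-1}}=1$. The sum of a character over a finite group is nonnegative, so $\sum_\zeta\zeta^{b(\omega)-\kappa}m_\zeta\geq0$. Hence $\chi\geq r-\beta_g>0$. \cqd

This lets us choose the Puiseux coefficients one at a time, in the spirit of \cite{De} and \cite{Pe}.

\begin{proposition}\label{jets}
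Let $r\geq\beta_g$ be an integer.
\begin{enumerate}
\item The set $\Lambda_D[r]$ is the same for all $D\in\cJ_r(C)$.
\item Suppose $r>\beta_g$, put $G=G[r-1]$ and let $C^c$ be the branch $(t^n,\varphi+ct^r)$. Each element of $G\cap(\kappa+r-G)$ belongs to $\Lambda_{C^c}[r]$ for all $c\in\CC$ but exactly one. The other elements of $G$ belong to $\Lambda_{C^c}[r]$ for no $c$.
\end{enumerate}
\end{proposition}
\Dem Let $\omega\neq 0$ be reduced with $\nu(\omega)\leq b(\omega)+r$. By Lemma \ref{perturb}, neither number changes when $C$ is replaced by $D\in\cJ_r(C)$. So $\Lambda_C[r]\subseteq\Lambda_D[r]$, and exchanging $C$ and $D$ proves (1).

In (2), all the $C^c$ have the same set $G[r-1]$, so the last assertion follows from Corollary \ref{symmetry}. Let $\lambda,\lambda^*\in G$ with $\lambda+\lambda^*=\kappa+r$. Proposition \ref{duality} gives a reduced form with $b(\omega)=\kappa-\lambda^*=\lambda-r$ and $\nu(\omega)\geq\lambda$. By Lemma \ref{perturb} these two relations persist on $C^c$, and the coefficient of $t^\lambda$ in the pullback of $\omega$ is a nonconstant affine function of $c$. Where it is nonzero, $\lambda\in\Lambda_{C^c}[r]$. Where it vanishes, $\kappa-\lambda^*\in N_{C^c}[r]$. Then $\lambda^*\notin\Lambda_{C^c}[r]$, and so $\lambda\notin\Lambda_{C^c}[r]$ by Corollary \ref{symmetry}. \cqd

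\begin{corollary}\label{capcup}
Let $\beta_g\leq r\leq\infty$. As $D$ runs over $\cJ_{\beta_g}(C)$, the intersection of the sets $\Lambda_D[r]$ is $\Lambda_C[\beta_g]$, and their union is
$$\Lambda_C[\beta_g]\ \cup\ \{w-\delta;\ w\in\ZZ,\ \kappa+\beta_g<w\leq\kappa+r,\ \delta\in\ZZ\setminus\Lambda_C[\beta_g]\}.$$
\end{corollary}
\Dem Every $\Lambda_D[r]$ contains $\Lambda_C[\beta_g]$. Given $\delta\in G_C[\beta_g]$, Proposition \ref{jets} lets us choose the coefficients of $t^s$ for $\beta_g<s\leq\kappa$, one after another, so that $\delta$ stays outside $\Lambda[s]$. This yields $D\in\cJ_{\beta_g}(C)$ with $\delta\notin\Lambda_D$, and the first claim follows.

By Corollary \ref{symmetry} the union is contained in the displayed set. Conversely, let $\lambda=w-\delta\notin\Lambda_C[\beta_g]$ be as in that set, and put $s=w-\kappa$. By (\ref{gaps}) both $\lambda$ and $\delta$ are at most $\kappa$, so both are positive. Take $D$ with $\delta\notin\Lambda_D$. Either $\lambda\in\Lambda_D[s-1]$, or Proposition \ref{jets} puts $\lambda$ in $\Lambda[s]$ after a general change of the coefficient of $t^s$. \cqd

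To count the values gained in this process we use the following notation. For a finite set $G\subset\ZZ$ let $G_{<\theta}=\{\lambda\in G;\ \lambda<\theta\}$. For $w\in\ZZ$ and $\theta\in\mathbb{R}\setminus\ZZ$ put
$$\Psi_{G,w}(\theta)=\sharp G_{<\theta}-\sharp(w-G)_{<\theta}=\sharp G_{<\theta}+\sharp G_{<w-\theta}-\sharp G,\qquad P(G,w)=\max_\theta\Psi_{G,w}(\theta).$$

\begin{lemma}\label{P}
\begin{enumerate}
\item $P(G,w)\leq P(G,w+1)\leq P(G,w)+1$.
\item If $G\cap(w-G)=\emptyset$, then $P(G,w+1)=P(G,w)$.
\item If $S\subseteq G$ and $S=w-S$, then $P(G\setminus S,w)=P(G,w)$.
\item If $2\lambda<w$ for all $\lambda\in G$, then $P(G,w)=\sharp G$.
\end{enumerate}
\end{lemma}
\Dem Let $j=\lfloor\theta\rfloor$. The difference $\Psi_{G,w+1}(\theta)-\Psi_{G,w}(\theta)$ is $1$ if $j\in w-G$ and $0$ otherwise. If $j\notin G$, then $\Psi_{G,w+1}(\theta)=\Psi_{G,w}(\theta-1)$. This gives (1) and (2). For (3) note that $\Psi_{S,w}=0$, and for (4) take $\theta$ close to $w/2$. \cqd

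\begin{proposition}\label{generic}
For every integer $r\geq\beta_g$ we have
$$\tau^{(r)}(C)-\frac{\mu}{2}=P(G[r],\kappa+r+1)=P(G[r+1],\kappa+r+1).$$
Every integer between $\tau^{(r)}(C)$ and $\tau(C)$ is the Tjurina number of a member of $\cJ_r(C)$.
\end{proposition}
\Dem The number $p_r=P(G[r],\kappa+r+1)$ is constant on $\cJ_r(C)$. By Corollary \ref{symmetry} and Lemma \ref{P}(3) it equals $P(G[r+1],\kappa+r+1)$. Hence $p_{r+1}-p_r\in\{0,1\}$ by Lemma \ref{P}(1). For $r\geq\kappa$ we have $p_r=\tau-\mu/2$, by Lemma \ref{P}(4) and (\ref{tau}). So $\tau(D)\geq\mu/2+p_r$ for every $D\in\cJ_r(C)$.

For a general coefficient of $t^{r+1}$, Proposition \ref{jets} shows that no two elements of $G[r+1]$, equal or not, have sum $\kappa+r+1$. Then $p_{r+1}=p_r$ by Lemma \ref{P}(2). Finitely many such choices give $D\in\cJ_r(C)$ with $\tau(D)=\mu/2+p_r$, which proves the formula.

Finally, the numbers $\tau^{(s)}(C)$ with $s\geq r$ are attained in $\cJ_r(C)$. They grow by steps of at most $1$ and they reach $\tau(C)$. \cqd

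\section{Relating the invariants of $C_k$ and $C$}

In the first three subsections $g\geq1$ and $C'$ is a $(g-1)$-semiroot of $C$, with equation $F$ and parametrization $(u^m,\psi(u))$ as in (\ref{semiroot}). Primes denote the objects attached to $C'$. We abbreviate
$$e=n_g,\qquad v=v_g,\qquad\beta=\beta_g,\qquad L=\Lambda'[\beta/e].$$
Then $n=em$, $\gcd(e,v)=1$, $\Gamma=\bigcup_{0\leq s<e}(sv+e\Gamma')$ and, by (\ref{kappa}) and (\ref{kappak}),
\begin{equation}\label{numerics}
v=e\kappa'+\beta,\qquad\kappa=ev-\beta=(e-1)v+e\kappa'.
\end{equation}

Apply Lemma \ref{perturb} to $C'$ and $\eta=\varphi(u^{1/e})-\psi(u)$, whose order $\beta/e$ is not an integer. For every $\omega$ reduced for $C'$ we obtain
\begin{equation}\label{transfer}
b(\omega)=e\,b'(\omega),\qquad\nu(\omega)=\min\{e\,\nu'(\omega),\ e\,b'(\omega)+\beta\}.
\end{equation}
This is essentially the content of Proposition 4.1 and Lemma 4.3 of \cite{AH}. The first equality says that $\nu(h)=e\nu'(h)$ when $\deg_yh<m$. Dividing by $F$ we deduce
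\begin{equation}\label{functions}
\min\{\nu(h),v\}=\min\{e\,\nu'(h),v\}\qquad\mbox{for every }h\in R.
\end{equation}

\subsection{The set $\Lambda[\beta_g]$}

\begin{proposition}\label{core}
We have $\Lambda[\beta]=eL\ \cup\ \{sv-e\delta;\ 0<s<e,\ \delta\in\ZZ\setminus L\}$.
\end{proposition}
\Dem For $\delta\in L$, the definition of $L$ and (\ref{transfer}) give a form $\omega_\delta$ with
$$\nu(\omega_\delta)=e\delta<b(\omega_\delta)+\beta.$$
For $\delta\in\ZZ\setminus L$ we have $\kappa'-\delta\in N'[\beta/e]$ by Proposition \ref{duality}. So (\ref{transfer}) gives a form $\varpi_\delta$ with
$$b(\varpi_\delta)=e(\kappa'-\delta),\qquad\nu(\varpi_\delta)=b(\varpi_\delta)+\beta=v-e\delta.$$
The forms $\omega_\delta$ and $F^{s-1}\varpi_\delta$ show that $\Lambda[\beta]$ contains the right-hand side.

Let $\lambda$ be an integer outside the right-hand side. By Proposition \ref{duality} it suffices to find $\omega$ with $b(\omega)=\kappa-\lambda$ and $\nu(\omega)>b(\omega)+\beta$. There are two cases.

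Suppose $\lambda=e\delta$ with $\delta\notin L$. Then $\delta\leq\kappa'$ and $v-\delta>\kappa'$, so the value $e(v-\delta)$ of $F^{e-1}\varpi_\delta$ lies in $e(\Gamma'+m)\subseteq\Gamma+n$. We take $\omega=F^{e-1}\varpi_\delta-A\,dx$, with $A$ chosen to cancel the leading term.

Suppose $\lambda=sv-e\delta$ with $0<s<e$ and $\delta\in L$. Then $-\delta\notin L$. The forms $\varpi_{-\delta}$ and $F\omega_\delta$ both have value $v+e\delta$, and $b(F\omega_\delta)>b(\varpi_{-\delta})$. We take $\omega=F^{e-1-s}(\varpi_{-\delta}-cF\omega_\delta)$, with $c\in\CC$ chosen to cancel the leading term.

In both cases $b(\omega)=\kappa-\lambda$ by (\ref{numerics}). \cqd

For a $k$-semiroot $C_k$ we put $L_k=\Lambda_k[\beta_{k+1}/e_k]$. This set can be read from $\Lambda$.

\begin{corollary}\label{recover}
For $\beta_g\leq r\leq\infty$ and $0\leq k<g$ we have $\Gamma\setminus\{0\}\subseteq\Lambda[r]$ and $\Lambda[r]\cap e_k\ZZ=e_kL_k$.
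\end{corollary}
\Dem The inclusion holds for smooth branches by (\ref{gaps}), and follows in general from Proposition \ref{core} by induction on $g$. By the same proposition, all elements of $G[\beta]$ are less than $(e-1)v$, and those divisible by $e$ are less than $v$. By Corollary \ref{symmetry}, for each $\lambda\in\Lambda\setminus\Lambda[\beta]$ there is $\lambda^*\in G[\beta]$ with $\lambda+\lambda^*>ev$. So $e\nmid\lambda$, and $\Lambda[r]\cap e\ZZ=eL$. The case $k<g-1$ follows by induction. \cqd

\subsection{The largest Tjurina number}

Denote by $\tau_{\max}(\Gamma)$ the right-hand side of (\ref{range}), that is, $\tau_{\max}(\Gamma)=\mu-\mu'-(e-2)\kappa'$. Consider the ideal
$$\fb=\{B\in R;\ \varphi^*(A\,dx+B\,dy)=0\ \mbox{for some}\ A\in R\}.$$
The map $B\mapsto\varphi^*(B\,dy)$ identifies $R/\fb$ with $\varphi^*(R\,dx+R\,dy)/\varphi^*(R\,dx)$. So its dimension is $\sharp(\Lambda\setminus(\Gamma+n))=\mu-\tau+n-1$. Equivalently,
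\begin{equation}\label{length}
\dim_\CC R/\fb-(e-1)(\kappa'+m)=\tau_{\max}(\Gamma)-\tau .
\end{equation}

We will use a standard fact. Let $K$ be the kernel of a nonzero $R$-linear map from $R^2$ to the normalization of the local ring of a branch. Then $R^2/K$ has depth one, so $K$ is free of rank two by the Auslander--Buchsbaum formula. Localizing at the primes of height one shows that the determinant of a basis of $K$ is a reduced equation of the branch.

\begin{lemma}\label{colength}
Let $\mathfrak{c}=\langle h_1,h_2\rangle$ be an ideal of $R$ not contained in $\langle F\rangle$. Then there is $Q\in(\mathfrak{c}:F)$ with $\nu'(Q)\leq\dim_\CC R/(\mathfrak{c}+\langle F\rangle)$.
\end{lemma}
\Dem We may assume $F\nmid h_1$. The module of pairs $(p,q)\in R^2$ with $ph_1+qh_2\in\langle F\rangle$ has a basis $(p_1,q_1),(p_2,q_2)$ with $p_1q_2-p_2q_1=F$. Write $p_ih_1+q_ih_2=Q_iF$. Then $Q_i\in(\mathfrak{c}:F)$ and $h_1=q_2Q_1-q_1Q_2$. In $\cO'=R/\langle F\rangle$ we have $\langle h_1,h_2\rangle/\langle h_1\rangle\cong\cO'/\langle q_1,q_2\rangle$. Therefore
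$$\dim_\CC\frac{\cO'}{\langle h_1,h_2\rangle}=\nu'(h_1)-\dim_\CC\frac{\cO'}{\langle q_1,q_2\rangle}\geq\nu'(h_1)-\min_i\nu'(q_i)\geq\min_i\nu'(Q_i).$$
\cqd

\begin{proposition}\label{upper}
Every branch with semigroup $\Gamma$ satisfies $\tau\leq\tau_{\max}(\Gamma)$.
\end{proposition}
\Dem The ideal $\fb_i=(\fb:F^i)$ is the second projection of the kernel of the map $(A,B)\mapsto\varphi^*(A\,dx+BF^idy)$, so it is generated by two elements. Since $(\fb_i:F)=\fb_{i+1}$, we have
\begin{equation}\label{sum}
\dim_\CC R/\fb=\dim_\CC R/\fb_{e-2}+\sum_{i=0}^{e-3}\dim_\CC R/(\fb_i+\langle F\rangle).
\end{equation}
By (\ref{length}) it is enough to show that each of these $e-1$ terms is at least $\kappa'+m$.

Let $Q\in\fb_{e-2}$ with $\nu(Q)<\infty$. Then $\nu(Q)+(e-2)v\in N[\beta]$, which by Proposition \ref{duality} means $v+e\kappa'-\nu(Q)\notin\Lambda[\beta]$. By Proposition \ref{core}, $\nu(Q)$ lies in neither of the disjoint subsets
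$$T_0=\{e\gamma;\ \gamma\in\Gamma',\ \gamma-\kappa'\notin L\},\qquad T_1=\{v+e\gamma;\ \gamma\in\Gamma',\ \kappa'-\gamma\in L\}$$
of $\Gamma$. So functions realizing the values in $T_0\cup T_1$ are linearly independent modulo $\fb_{e-2}$.

Put $l=\sharp(L\setminus(\Gamma'+m))$. The inclusions $\Gamma'+\kappa'+m\subseteq\kappa'+L\subseteq\Gamma'$ give $\sharp T_0=\kappa'+m-l$. By the symmetry of $\Gamma'$, we have $\kappa'-\delta\in\Gamma'$ exactly when $\delta\notin\Gamma'+m$, so $\sharp T_1=l$. Thus $\dim_\CC R/\fb_{e-2}\geq\kappa'+m$.

Moreover, every $Q\in\fb_{e-2}$ has $\nu'(Q)\geq\kappa'+m$. Otherwise $e\nu'(Q)<v$, and (\ref{functions}) gives $\nu(Q)=e\nu'(Q)$, which is in $T_0$ because $\min L=m$. For $i\leq e-3$ we have $(\fb_i:F)\subseteq\fb_{e-2}$, so Lemma \ref{colength} bounds the remaining terms of (\ref{sum}). \cqd

The bound is reached on a separatrix of $nx\,dF-vF\,dx$. Dicritical forms built from semiroots in this way are studied in \cite{CHH}.

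\begin{proposition}\label{attained}
For every branch $C'$ with semigroup $\Gamma_{g-1}$ there is $C\in\cF(\Gamma,C')$ with $\tau(C)=\tau_{\max}(\Gamma)$.
\end{proposition}
\Dem The factorization of $F$ gives $F(t^n,\psi(t^e)+t^\beta z)=t^vz\,(c+tE(t,z))$ with $c\neq0$ and $E\in\CC\{t\}[z]$. By the implicit function theorem there is a unit $z(t)$ such that $\varphi=\psi(t^e)+t^\beta z(t)$ satisfies $\varphi^*F=t^v$. Let $C\in\cF(\Gamma,C')$ be this branch. The form
$$\omega_0=nx\,dF-vF\,dx=A_0\,dx+B_0\,dy,\qquad A_0=nxF_x-vF,\quad B_0=nxF_y,$$
has zero pullback on both $C$ and $C'$. Put $\mathfrak{j}=\langle A_0,B_0\rangle$. A function $B$ is in $\fb$ if and only if $BA_0\in\langle B_0,f\rangle$. As $\nu(B_0)=e(\kappa'+m)$, we get
$$\dim_\CC R/\fb=e(\kappa'+m)-\dim_\CC R/(\mathfrak{j}+\langle f\rangle).$$
The intersection number of $A_0$ and $x$ is $m$. On each branch of $F_y=0$ the function $xF_x=x\,dF/dx$ has the same order as $F$. So the intersection number of $A_0$ and $F_y$ is at least that of $F$ and $F_y$, which is $\kappa'$. Hence $\dim_\CC R/\mathfrak{j}\geq\kappa'+m$. By (\ref{length}) and Proposition \ref{upper}, it remains to prove that $f\in\mathfrak{j}$.

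We claim that $\mathfrak{k}=(\mathfrak{j}:F)$ contains every $h\in R$ with $\nu'(h)\geq\mu'$. Given an integer $a\geq\mu'$, there is a form $\omega=A\,dx+B\,dy$ reduced for $C'$ with $\nu'(B)=a$ and $\psi^*\omega=0$, because $\cO'$ contains $u^{\mu'}\CC\{u\}$. The form $B_0\omega-B\omega_0=(AB_0-A_0B)dx$ vanishes on $C'$. So $AB_0-A_0B=FT$, where $T\in\mathfrak{k}$ and $\deg_yT<m$. Taking values on $C$ and using (\ref{transfer}), we find
$$e(\kappa'+m)+ea+\beta=v+\nu(T)+n.$$
Thus $\nu(T)=ea$ and $\nu'(T)=a$. The ideal $\mathfrak{k}\cO'$ therefore has elements of every order $a\geq\mu'$, so it contains $u^{\mu'}\CC\{u\}$. In particular, since $\nu'(F_x)\geq\nu'(F_y)\geq\mu'$, there is $h_0\in R$ with $F_x-h_0F\in\mathfrak{k}$. As $A_0\in\mathfrak{k}$, we obtain $(nxh_0-v)F\in\mathfrak{k}$. So $F\in\mathfrak{k}$, and the claim follows.

Now $\nu'(f)-\nu'(B_0)=v-\kappa'-m\geq\mu'$, so we can write $f=B_0h_1+Fh_2$ with $\deg_yh_1<m$. On $C$ we have $\nu(Fh_2)=\nu(B_0)+\nu(h_1)=ev$, whence $\nu(h_2)\geq v$. By (\ref{functions}), $\nu'(h_2)\geq v/e>\mu'$. So $h_2\in\mathfrak{k}$ and $f\in\mathfrak{j}$. \cqd

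\subsection{The smallest Tjurina number}

Write $v=qe+\rho$ with $0<\rho<e$, so that $q=\kappa'+\lfloor\beta/e\rfloor>\kappa'$. For $H\subseteq\{1,\ldots,q-1\}$ put
$$\widehat H=eH\ \cup\ \{sv-e\delta>0;\ 0<s<e,\ \delta\in\NN^*\setminus H\}.$$
Proposition \ref{core} says that $G[\beta]=\widehat H$ for $H=\NN^*\setminus L$. For $H=\emptyset$ we get the set $G_0$ of gaps of the semigroup $S=\langle e,v\rangle$. The parity law comes from the next lemma.

\begin{lemma}\label{parity}
We have
$$P(\widehat H,ev)-P(G_0,ev)=\left\{\begin{array}{ll}
0&\mbox{if $e$ is even},\\
P(H,q+1)&\mbox{if $e$ and $\rho$ are odd and $2\rho>e$},\\
P(H,q)&\mbox{otherwise}.\end{array}\right.$$
\end{lemma}
\Dem All functions below are evaluated at nonintegers. The functions $\Psi=\Psi_{\widehat H,ev}$ and $\Psi_0=\Psi_{G_0,ev}$ are invariant under $\theta\mapsto ev-\theta$ and vanish outside $(1,ev-1)$. The set $\widehat H$ is obtained from $G_0$ by adding $eH$ and removing the sets $sv-eH$ with $0<s<e$. Hence $\Psi(\theta)-\Psi_0(\theta)=\sum_{s=0}^{e-1}\Psi_{eH,v}(\theta-sv)$. As $\Psi_{eH,v}$ vanishes outside $(0,v)$, this reads
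\begin{equation}\label{periodic}
\Psi(sv+z)=\Psi_0(sv+z)+\Psi_{eH,v}(z)\qquad(0\leq s<e,\ \ 0<z<v).
\end{equation}

On $(0,ev)$ the function $\Psi_0(\theta)+\sharp S_{<\theta}+\sharp S_{<ev-\theta}$ is constant, and $S\setminus(S+v)=\{0,e,\ldots,(v-1)e\}$. So, for $0<\theta<(e-1)v/2$,
$$\Psi(\theta+v)-\Psi(\theta)=\Psi_0(\theta+v)-\Psi_0(\theta)=\Big\lceil\frac{ev-\theta}{e}\Big\rceil-\Big\lceil\frac{\theta+v}{e}\Big\rceil\geq0.$$
Put $d=\lfloor e/2\rfloor$. This inequality and the symmetry of $\Psi$ show that its maximum is attained in $(dv,(d+1)v)$. With $W(z)=\Psi_0(dv+z)$, formula (\ref{periodic}) gives
\begin{equation}\label{window}
P(\widehat H,ev)=\max_{0<z<v}\big(W(z)+\Psi_{eH,v}(z)\big).
\end{equation}

Let $z\in(0,v)$ be an integer, and write $z\equiv iv\pmod e$ with $-d\leq i<e-d$. Then $dv+z\in G_0$ if and only if $i>0$, and $dv+z\in ev-G_0$ if and only if $-d<i\leq0$. So the jump of $W$ at $z$ is
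$$J(i)=1\ \ \mbox{for}\ 0<i<e-d,\qquad J(i)=-1\ \ \mbox{for}\ -d<i\leq0,\qquad J(-d)=0.$$

\emph{Case $e=2d$.} For $0<z<v-e$ we have $W(z+e)=W(z)-1$ and $\Psi_{eH,v}(z+e)\leq\Psi_{eH,v}(z)+1$. So the maximum in (\ref{window}) is attained in $(0,e)$. There $\Psi_{eH,v}$ vanishes, and the maximum does not depend on $H$.

\emph{Case $e=2d+1$.} The jumps add up to zero, so $W$ extends to a function of period $e$ with the same rule for its jumps. By symmetry $W(z)=W(v-z)=W(\rho-z)$. Let $W_1$ and $W_2$ be its maxima on $(0,\rho)$ and on $(\rho,e)$. For $j\in\ZZ$ we have
$$\Psi_{eH,v}(ej+z)=\left\{\begin{array}{ll}\Psi_{H,q+1}(j+\frac12)&\mbox{if}\ 0<z<\rho,\\[2pt] \Psi_{H,q}(j+\frac12)&\mbox{if}\ \rho<z<e,\end{array}\right.$$
and both expressions vanish for $j\leq0$ and for $j\geq q$. So (\ref{window}) becomes
$$P(\widehat H,ev)=\max\{W_1+P(H,q+1),\ W_2+P(H,q)\}.$$
In particular $P(G_0,ev)=\max\{W_1,W_2\}$. By Lemma \ref{P}(1), the difference in the statement is $P(H,q+1)$ if $W_1\geq W_2$, and $P(H,q)$ if $W_1<W_2$.

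To compare $W_1$ and $W_2$, consider $\Delta(z)=W(z+\rho)-W(z)$. It has period $e$ and mean zero. Its jump at $z\equiv i\rho$ is $J(i+1)-J(i)$, with indices modulo $e$. So it jumps by $2$ at $z\equiv0$, by $-1$ at $z\equiv\pm d\rho$, and nowhere else. Put $c=\rho/2$ if $\rho$ is even and $c=(e-\rho)/2$ if $\rho$ is odd. Then $0<c<e/2$ and $d\rho\equiv\pm c\pmod e$. Hence
$$\Delta=-1\ \ \mbox{on}\ (-c,0),\qquad\Delta=1\ \ \mbox{on}\ (0,c),\qquad\Delta=0\ \ \mbox{on}\ (c,e-c).$$

Suppose that $\rho$ is even or $2\rho<e$, so that $c\geq\rho/2$. By symmetry $W_1=W(z)$ for some $0<z<\rho/2$. Then $W(z+\rho)=W_1+1$, which forces $W_2>W_1$.

Suppose that $\rho$ is odd and $2\rho>e$, so that $2c=e-\rho<\rho$. By symmetry $W_2=W(z)$ for some $\rho<z<(\rho+e)/2=e-c$. Then $W_2=W(z+\rho)=W(z-2c)$ with $0<z-2c<\rho$, so $W_2\leq W_1$. \cqd

\begin{proposition}\label{lower}
For every $C\in\cF(\Gamma,C')$ we have
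$$\tau^{(\beta)}(C)-\tau_{\min}(\Gamma)=\left\{\begin{array}{ll}0&\mbox{if $e$ is even},\\ \tau^{(r_{g-1})}(C')-\tau_{\min}(\Gamma_{g-1})&\mbox{if $e$ is odd}.\end{array}\right.$$
\end{proposition}
\Dem Put $r=\lfloor\beta/e\rfloor$ and $H=G'[r]$, so that $G[\beta]=\widehat H$ and $q=\kappa'+r$. If the sum of two elements of $\widehat H$ is divisible by $e$, then it is less than $ev=\kappa+\beta$. So Lemma \ref{P}(2) gives
\begin{equation}\label{shift}
P(G[\beta],\kappa+\beta+1)=P(G[\beta],\kappa+\beta),
\end{equation}
and $\tau^{(\beta)}(C)=\mu/2+P(\widehat H,ev)$ by Proposition \ref{generic}.

The same proposition, applied to $C'$, gives $\mu'/2+P(H,q+1)=\tau^{(r)}(C')$. If $r>\beta_{g-1}/e$, it also gives $\mu'/2+P(H,q)=\tau^{(r-1)}(C')$. If $r=\beta_{g-1}/e$, then $P(H,q)=P(H,q+1)$: this is (\ref{shift}) for $C'$ when $g>1$, and $H$ is empty when $g=1$.

Since $\rho$ is also the remainder of $\beta$ modulo $e$, Lemma \ref{parity} now yields a constant $c(\Gamma)$, depending only on $\Gamma$, such that $\tau^{(\beta)}(C)$ equals $c(\Gamma)$ for $e$ even and $c(\Gamma)+\tau^{(r_{g-1})}(C')$ for $e$ odd. Take the minimum over all pairs $(C,C')$. Every branch with semigroup $\Gamma_{g-1}$ occurs as $C'$, so $\tau_{\min}(\Gamma)$ equals $c(\Gamma)$ in the first case and $c(\Gamma)+\tau_{\min}(\Gamma_{g-1})$ in the second. \cqd

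\subsection{Main results}

Fix the semigroup $\Gamma=\langle v_0,\ldots,v_g\rangle$ of a singular plane branch, an index $0\leq k<g$ and any branch $C_k$ with semigroup $\Gamma_k$. Put $v_{g+1}=\beta_{g+1}=\infty$, and recall that $L_k=\Lambda_k[\beta_{k+1}/e_k]$.

\begin{theorem}\label{mainA}
Define $I_k=U_k=e_kL_k$ and, for $k<j\leq g$,
\begin{align*}
I_j&=I_{j-1}\cup\{sv_j-\delta;\ 0<s<n_j,\ \delta\in e_{j-1}\ZZ\setminus U_{j-1}\},\\
U_j&=U_{j-1}\cup\{sv_j-\delta;\ 0<s<n_j,\ \delta\in e_{j-1}\ZZ\setminus I_{j-1}\}\\
&\hspace{1.45cm}\cup\{w-\delta;\ w\in e_j\ZZ,\ n_jv_j<w<v_{j+1},\ \delta\in e_j\ZZ\setminus I_j\}.
\end{align*}
Then
$$\bigcap_{C\in\cF(\Gamma,C_k)}\Lambda_C=I_g\qquad\mbox{and}\qquad\bigcup_{C\in\cF(\Gamma,C_k)}\Lambda_C=U_g.$$
\end{theorem}
\Dem We show by induction on $j$ that $I_j$ and $U_j$ are the intersection and the union of the sets $e_j\Lambda_D[\beta_{j+1}/e_j]$ for $D\in\cF(\Gamma_j,C_k)$. For $j=k$ this is the definition.

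Let $j>k$. By (\ref{tower}), the $(j-1)$-semiroots $D'$ of these branches $D$ run over $\cF(\Gamma_{j-1},C_k)$. With $X=e_{j-1}\Lambda_{D'}[\beta_j/e_{j-1}]$, Proposition \ref{core} gives
$$e_j\Lambda_D[\beta_j/e_j]=X\ \cup\bigcup_{0<s<n_j}\big(sv_j-(e_{j-1}\ZZ\setminus X)\big).$$
The $n_j$ pieces lie in distinct classes modulo $e_{j-1}$, so intersections and unions can be taken piece by piece. By the induction hypothesis, the intersection of these sets is $I_j$, and their union consists of the first two parts of $U_j$.

The family $\cF(\Gamma_j,C_k)$ is a union of sets $\cJ_{\beta_j/e_j}(D)$, to which Corollary \ref{capcup} applies. When $\beta_j/e_j$ is replaced by $\beta_{j+1}/e_j$, the intersection does not change. The union acquires exactly the third part of $U_j$, because $e_j\kappa_j+\beta_j=n_jv_j$ and $e_j\kappa_j+\beta_{j+1}=v_{j+1}\notin e_j\ZZ$. \cqd

\begin{remark}
The set $L_k\setminus\Gamma_k$ is called $L_k^1$ in \cite{AH}. For $k=g-1$, the set $I_g\setminus\Gamma$ has $\sharp L_k^1+(n_g-1)(\mu_k-\sharp L_k^1)$ elements. So does the subset in Theorem 4.8 of \cite{AH}, and therefore the two coincide.

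For smaller $k$ that subset can be much smaller than $I_g\setminus\Gamma$. Take $\Gamma=\langle8,12,26,53\rangle$ and the ordinary cusp as $C_1$. It is then $\{22,30,75,83\}$, whereas
$$I_3\setminus\Gamma=\{22,30,35,39,43,47,49,51,55,57,59,63,67,71,75,83\}.$$
\end{remark}

\begin{theorem}\label{mainB}
Put $\varepsilon=0$ if $e_k$ is even and $\varepsilon=\tau_k^*-\tau_{\min}(\Gamma_k)$ if $e_k$ is odd. An integer $\tau$ is the Tjurina number of a branch with semigroup $\Gamma$ and $k$-semiroot $C_k$ if and only if
$$\tau_{\min}(\Gamma)+\varepsilon\ \leq\ \tau\ \leq\ \mu-\mu_{g-1}-(n_g-2)\Big(\mu_{g-1}+\frac{v_0}{n_g}-1\Big).$$
\end{theorem}
\Dem We use induction on $g-k$. Let $k=g-1$. By Proposition \ref{lower}, every $C\in\cF(\Gamma,C_k)$ has $\tau^{(\beta_g)}(C)=\tau_{\min}(\Gamma)+\varepsilon$. Together with Proposition \ref{upper} this proves the inequalities. Now take $C$ as in Proposition \ref{attained}. By Proposition \ref{generic}, every integer in the stated range is attained in $\cJ_{\beta_g}(C)\subseteq\cF(\Gamma,C_k)$.

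Let $k<g-1$. By (\ref{tower}), the set of Tjurina numbers is the union of the intervals just found for the branches $C'\in\cF(\Gamma_{g-1},C_k)$. They all end at $\tau_{\max}(\Gamma)$. If $n_g$ is even, then so is $e_k$, and they all begin at $\tau_{\min}(\Gamma)$. If $n_g$ is odd, their union begins at
$$\tau_{\min}(\Gamma)+\min_{C'}\tau^{(r_{g-1})}(C')-\tau_{\min}(\Gamma_{g-1}).$$
The family $\cF(\Gamma_{g-1},C_k)$ is a union of sets $\cJ_{r_{g-1}}(C')$, so this minimum is the least Tjurina number in the family. Passing from $\Gamma$ to $\Gamma_{g-1}$ divides $e_k$, $\beta_k$, $\beta_{k+1}$ and the remainder of $\beta_{k+1}$ modulo $e_k$ by the odd number $n_g$. This changes neither the parity of $e_k$ nor the number $r_k$. By the induction hypothesis the minimum is $\tau_{\min}(\Gamma_{g-1})+\varepsilon$, as required. \cqd

\begin{remark}
By Proposition \ref{generic}, $\tau_k^*=\mu_k/2+P(\NN^*\setminus\Lambda_k[r_k],\ \kappa_k+r_k+1)$.

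For $g\geq2$ we have $\mu_{g-1}+v_0/n_g-1>\tau_{g-1}$. So if also $n_g\geq3$, equality never holds in (\ref{AHbound}) with $k=g-1$. If $n_g=2$, all elements of $G[\beta_g]$ are less than $v_g$, so $\Lambda=\Lambda[\beta_g]$ by Corollary \ref{symmetry}. The interval is then the single point $\mu-\mu_{g-1}$, in accordance with Theorem 5.2 of \cite{AH}.
\end{remark}

\begin{example}
For $\Gamma=\langle6,9,19\rangle$ and the ordinary cusp as $C_1$, the two theorems give
$$I_2\setminus\Gamma=\{16,22,35,41\},\qquad U_2\setminus\Gamma=\{16,22,26,29,32,35,41\},\qquad35\leq\tau\leq37.$$
This agrees with the list of all the sets $\Lambda$ recalled in Example 4.12 of \cite{AH}.

The effect of parity is visible for $\Gamma_1=\langle3,7\rangle$, where $\mu_1=12$ and $\kappa_1=14$. For both semigroups in the table $r_1=8$, and $\tau_1^*=\tau_1$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\Gamma$&$e_1$&$\mu$&$C_1$&$\tau_1$&first bound in (\ref{AHbound})&values of $\tau$\\
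\hline
$\langle9,21,70\rangle$&$3$&$174$&$(u^3,u^7)$&$12$&$150$&$140,\ldots,148$\\
\hline
$\langle9,21,70\rangle$&$3$&$174$&$(u^3,u^7+u^8)$&$11$&$151$&$139,\ldots,148$\\
\hline
$\langle12,28,93\rangle$&$4$&$324$&$(u^3,u^7)$&$12$&$288$&$255,\ldots,284$\\
\hline
$\langle12,28,93\rangle$&$4$&$324$&$(u^3,u^7+u^8)$&$11$&$290$&$255,\ldots,284$\\
\hline
\end{tabular}
\end{center}
\end{example}

\section{Branches with $v_{k+1}>2e_k\mu_k$}

By (\ref{kappak}) we always have $v_{k+1}>e_k\mu_k$. Once $v_{k+1}$ exceeds twice this bound, Theorem \ref{mainB} involves the semiroot only through its Tjurina number.

\begin{proposition}\label{high}
If $v_{k+1}>2e_k\mu_k$, then $\tau_k^*=\tau_k$. If moreover $e_k$ is odd, then every $C\in\cF(\Gamma,C_k)$ satisfies
$$\tau-\tau_{\min}(\Gamma)\ \geq\ \tau_k-\tau_{\min}(\Gamma_k),$$
and equality holds for some $C$.
\end{proposition}
\Dem By (\ref{kappak}) we have $\kappa_k+r_k+1\geq\lfloor v_{k+1}/e_k\rfloor\geq2\mu_k$. By Corollary \ref{recover}, or by (\ref{gaps}) if $k=0$, all elements of $\NN^*\setminus\Lambda_k[r_k]$ are less than $\mu_k$. Corollary \ref{symmetry} and Proposition \ref{jets} then give $\Lambda_D=\Lambda_k[r_k]$ for every $D\in\cJ_{r_k}(C_k)$. So the Tjurina number is constant on $\cJ_{r_k}(C_k)$. The rest is Theorem \ref{mainB}. \cqd

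These inequalities are the only relations among the Tjurina numbers of the semiroots of such a branch.

\begin{theorem}
Suppose that $v_{j+1}>2e_j\mu_j$ for every $1\leq j<g$ with $n_{j+1}$ odd, and let $\tau_1,\ldots,\tau_g$ be integers. There is a branch $C_g$ with semigroup $\Gamma$ and semiroots $C_1,\ldots,C_{g-1}$ such that $\tau(C_j)=\tau_j$ for all $j$ if and only if
\begin{enumerate}
\item $\tau_{\min}(\Gamma_j)\leq\tau_j\leq\tau_{\max}(\Gamma_j)$ for $1\leq j\leq g$, and
\item $\tau_{j+1}-\tau_{\min}(\Gamma_{j+1})\geq\tau_j-\tau_{\min}(\Gamma_j)$ for every $1\leq j<g$ with $n_{j+1}$ odd.
\end{enumerate}
\end{theorem}
\Dem By (\ref{semiroot}), the branches $C_1,\ldots,C_{g-1}$ are semiroots of $C_g$ exactly when each $C_j$ is a $j$-semiroot of $C_{j+1}$. Theorem \ref{mainB} and Proposition \ref{high}, applied to $\Gamma_{j+1}$ and $C_j$, show that (1) and (2) are necessary. Conversely, start from a smooth $C_0$. The same results let us choose $C_{j+1}\in\cF(\Gamma_{j+1},C_j)$ with Tjurina number $\tau_{j+1}$, successively for $j=0,\ldots,g-1$. \cqd

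In particular, if $n_2,\ldots,n_g$ are even, no hypothesis on the generators is needed, and $\tau_1,\ldots,\tau_g$ can be prescribed independently of one another.

\end{document}
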